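# The nearly worst approximable rational numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rational numbers with approximation constant $C\ge\frac13$ are known to be the Markov fractions and their companions. We continue this classification below $\frac13$. Every real number has a continued fraction with Markov fractions as digits, and when $C<\frac13$ a simple invariant of this expansion determines $\frac13-C$ up to an absolute factor. A fraction $p/q$ whose expansion needs $r\ge2$ worst approximable blocks satisfies $1/C>3+(3q)^{-4/(r+2)}$. The exponent is optimal, and we find the optimal asymptotic constant for every $r$. We also determine the integers $d\ge 1$ for which $C(p/q)=\frac13-\frac d{3q}$ has infinitely many solutions modulo $1$. Finally, for every $\tau>0$ we count asymptotically the fractions with $q\le Q$ and $C\ge\frac13-Q^{-\tau}$.

*MSC (2020).* 11J06, 11J70.
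*Key words and phrases.* Approximation constant, Markov fraction, continued fraction, stable norm.

## 1. Introduction

The *approximation constant* of a real number $x$ is
$$C(x)=\inf_{\frac ab\in\mathbb Q\setminus\{x\}}b^2\Big|x-\frac ab\Big|.$$
For a reduced fraction $x=p/q$, each term is a positive multiple of $1/q$. So the infimum is attained, and $qC(x)$ is a positive integer.

Springborn [13, Theorem 2.2] proved by hyperbolic geometry that a rational number satisfies $C(x)\ge\frac13$ exactly when it is a Markov fraction or a companion of one. For the strict inequality, descriptions by ordinary continued fractions had been given by Flahive [5] for rational $x$ and by Gurwood [6] for irrational $x$. Kotsovolis [9] later treated the rational case again. Irrational numbers on the borderline are studied in [2].

Below $\frac13$, the closest earlier results concern the size of the spectrum. Kotsovolis [9] showed that $C(\mathbb Q)$ has uncountably many limit points in every interval $(\frac13-\eta,\frac13)$. Erazo, Gutiérrez-Romo, Moreira and Romaña [4] found the asymptotics of the Hausdorff dimension of the Markov and Lagrange spectra just beyond $3$, by renormalizing words in the partial quotients $1$ and $2$.

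This article removes the hypothesis $C(x)\ge\frac13$ from the classification. We use the Markov fractions themselves as the digits of a continued fraction. Springborn's numbers are then the ones whose digits form a finite arithmetic progression with difference $\pm3$. For any other number, the places where the progression breaks determine how far $C(x)$ lies below $\frac13$.

Geometrically, the expansion describes a path in the plane, punctured at the lattice points, that has been pulled taut. The punctured plane, and the link between self-intersections and excursions into the cusp, go back to Cohn [3], Series [12] and Haas [7]. Lattice paths bent around punctures also appear in [10] and [13, §5].

## 2. Overview

Fractions are reduced, $\operatorname{den}$ denotes the denominator, and $\phi=\frac12(1+\sqrt5)$.

### 2.1 Markov fractions as digits

Call consecutive integers *neighbors*. Between neighbors $p'/q'<p''/q''$, insert the number $(p'q'+p''q'')/(q'^2+q''^2)$. It is a neighbor of both, and they are its *parents*. The numbers obtained in this way, integers included, form the set $\mathcal M$ of *Markov fractions* [13, §2.1]. For $\mu=p/q\in\mathcal M$ put
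$$\Lambda(\mu)=\frac{3q+\sqrt{9q^2-4}}2,\qquad\lambda(\mu)=\log\Lambda(\mu),\qquad\delta(\mu)=\frac1{q\Lambda(\mu)},$$
$$I_\mu=[\mu-\delta(\mu),\,\mu+\delta(\mu)],\qquad S_\mu(z)=\mu-\frac1{q^2(z-\mu)}.$$
The intervals $I_\mu$ are pairwise disjoint and cover $\mathbb Q$ (see Section 3.1). Let $\mathcal K$ be the set of real numbers that they miss. For $\kappa\in\mathcal K$ put $I_\kappa=\{\kappa\}$, $\delta(\kappa)=0$ and $\lambda(\kappa)=\infty$.

A *digit* is an element of $\mathcal M\cup\mathcal K$. A *word* is a nonempty, finite or infinite sequence of digits with $|\mu_{i+1}-\mu_i|\ge3$, in which only a last digit may belong to $\mathcal K$.

To expand $x\in\mathbb R$, start with $y_1=x$. Let $\mu_i$ be the digit with $y_i\in I_{\mu_i}$. Stop if $y_i=\mu_i$, and otherwise put $y_{i+1}=S_{\mu_i}(y_i)$. We write $x=[\mu_1,\mu_2,\dots]$.

**Lemma 2.1 (Expansion).** *This is a bijection between real numbers and words. Rational numbers correspond to finite words with all digits in $\mathcal M$.*

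For a proof, see Section 3.2.

The differences $t_i=\mu_{i+1}-\mu_i$ are the *steps* of a word. A word is a *progression* if all its steps equal $3$ or all equal $-3$. One-digit words are included. The rational progressions are
$$\gamma_k^\pm(\mu)=[\mu,\ \mu\mp3,\ \dots,\ \mu\mp3(k-1)],\qquad\mu\in\mathcal M,\ k\ge1.$$
These are the Markov fractions ($k=1$) and their companions ($k\ge2$). We denote the set of all of them by $\mathcal W$.

### 2.2 Classification of all real numbers

**Definition 2.2.** A step is *straight* if $|t_i|=3$, and a *bend* otherwise.

(a) A bend $t_i$ *skips* the Markov fractions strictly between $\mu_i$ and $\mu_{i+1}-3\operatorname{sgn}t_i$.

(b) A *segment* is a maximal subword without bends. Its digits have a common value $\lambda$. Take the steps that have at least one of their two digits in the segment, and split them into maximal runs of equal sign. These runs are the *rows* of the segment. A row of $k\le\infty$ steps has *length* $k\lambda$. A bend thus belongs to two rows, one for each adjacent segment.

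(c) If the word of $x$ is not a progression, the *width* $\ell(x)$ is the least of all row lengths and all values $\lambda(\nu)$ of skipped fractions $\nu$.

The width is finite, because every bend skips some fraction, and a word without bends that is not a progression has a finite first row. Our main result is the following.

**Theorem 2.3 (Classification).** *Let $x$ be a real number.*

*(i) If the word of $x$ is a progression, then $C(x)\ge\frac13$.*

*(ii) Otherwise,*
$$\tfrac16\,e^{-2\ell(x)}\ \le\ \tfrac13-C(x)\ \le\ 5\,e^{-2\ell(x)}.$$

The proof is in Section 3.4. For rational $x$, part (i) and the inequality $C(x)<\frac13$ in part (ii) are Springborn's classification. What is new is the two-sided estimate. An exact formula for $C(x)$ is given in Lemma 3.2.

**Examples 2.4.**

| $x$ | expansion | $\ell(x)$ | $C(x)$ |
|---|---|---|---|
| $\frac3{10}$ | $[0,-3,0]$ | $\lambda(0)$ | $\frac3{10}$ |
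| $\frac{12}{31}$ | $[\frac25,\frac72]$ | $\lambda(\frac12)$ | $\frac{10}{31}$ |
| $\frac{27}{73}$ | $[0,-3,-6,-3,0]$ | $2\lambda(0)$ | $\frac{24}{73}$ |
| $\frac{105347}{254345}$ | $[\frac{12}{29},\frac25-3,\frac{75}{194}-6]$ | $\lambda(\frac{12}{29})$ | $\frac{84767}{254345}$ |

### 2.3 The rank of a rational number

The *rank* of $x\in\mathbb Q$ is the least number of progressions into which its word can be cut. So $\mathcal W$ consists of the numbers of rank $1$.

Suppose $\alpha,\beta\in\mathcal W$ satisfy $|\alpha-\beta|>3$, and $U\in PSL_2(\mathbb Z)$ maps $\alpha$ to $\infty$. Then we call $U(\beta)$ a *splice* of $\alpha$ and $\beta$. It is determined modulo $1$ by $\alpha$ and $\beta$, and its denominator is $|\alpha-\beta|\operatorname{den}\alpha\operatorname{den}\beta$.

**Theorem 2.5 (Rank).**

*(i) The numbers of rank $2$ are precisely the splices. A splice of $\alpha$ and $\beta$ has approximation constant $1/|\alpha-\beta|$.*

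*(ii) Every fraction $p/q$ of rank $r\ge2$ satisfies*
$$\frac1{C(p/q)}>3+(3q)^{-4/(r+2)}.$$

*(iii) As $q\to\infty$ through the fractions of a fixed rank $r$,*
$$\liminf\ (3q)^{4/(r+2)}\Big(\frac1{C(p/q)}-3\Big)=\begin{cases}9&\text{if }r=2,\\ 3(\phi^4+2)\,\phi^{4(r-3)}&\text{if }r\ge3.\end{cases}$$

Parts (i) and (ii) are proved in Section 3.5, and part (iii) in Section 4.2. They immediately give an explicit classification in a range beyond $\frac13$.

**Corollary 2.6.** *A fraction with $1/C(p/q)\le3+c\,(3q)^{-4/5}$ for $c=1$ is a Markov fraction, a companion, or a splice. Modulo $1$, there are finitely many exceptions if $c<3(\phi^4+2)=26.56\ldots$, and infinitely many if $c>3(\phi^4+2)$.*

### 2.4 Fractions with a given defect

The *defect* of $x=p/q$ is the integer $d$ defined by $C(x)=\frac13-\frac d{3q}$. The set $\mathcal W$ consists of the numbers with $d\le0$. It also governs the positive defects.

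**Theorem 2.7 (Defects).** *An integer $d\ge1$ is the defect of infinitely many fractions in $[0,1]$ if and only if it is the denominator of a Markov fraction or a companion:*
$$d\in\{1,2,3,5,8,12,13,21,29,34,55,70,75,89,\dots\}.$$
*Fractions with any other defect $d\ge 1$ satisfy $q\le Kd^7$, where $K$ is an absolute constant.*

For a proof, see Section 4.3.

### 2.5 Enumeration

Let $N(Q,\eta)$ be the number of fractions in $[0,1)$ with denominator at most $Q$ and $C\ge\frac13-\eta$.

Zagier [14] proved that the number of Markov triples $a\le b\le c\le X$ is asymptotic to $c_0(\log X)^2$, where $c_0=0.1807\ldots$ These triples correspond to the Markov fractions in $[0,\frac12]$, with denominator $c$. Hence
$$\#\{\mu\in\mathcal M\cap[0,1):\lambda(\mu)\le t\}\sim2c_0t^2.\tag{1}$$
In particular, $Z(n)=\sum_{\mu\in\mathcal M\cap[0,1)}\lambda(\mu)^{-n}$ is finite for $n\ge3$.

**Theorem 2.8 (Enumeration).** *Let $L=\log Q\to\infty$, and fix $\tau>0$.*

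*(i) If $\tau\ge1$, then $N(Q,Q^{-\tau})\sim N(Q,0)\sim2c_0\big(\frac{\pi^2}3-1\big)L^2$.*

*(ii) If $\frac23\le\tau<1$, then $N(Q,Q^{-\tau})\sim16c_0(1-\tau)^2L^2\log L$.*

*(iii) If $\frac2{n+1}\le\tau<\frac2n$ for an integer $n\ge3$, then*
$$N(Q,Q^{-\tau})\sim\frac{2Z(n)}{n!}\,(2-n\tau)^nL^n.$$

*(iv) If $\eta\to0$ and $\log(1/\eta)=o(L)$, then*
$$\log N(Q,\eta)\sim2L\,\frac{\log\log(1/\eta)}{\log(1/\eta)}.$$

The proof is in Section 5. In part (iv) we determine only the logarithm of the count. The coefficient of $L$ there is the leading term of the dimension formula in [4], so (iv) is a uniform counting counterpart of that result.

## 3. The algebraic picture

### 3.1 Markov fractions and their intervals

Three fractions $x_1,x_2,x_3$ with denominators $q_1,q_2,q_3$ form a *rational Markov triple* if
$$q_1^2+q_2^2+q_3^2=3q_1q_2q_3,\qquad x_2-x_1=\frac{q_3}{q_1q_2},\qquad x_3-x_2=\frac{q_1}{q_2q_3}.\tag{2}$$
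We use the following facts from [13, §§3.2, 4.5, 4.8].

- **(M1)** The set $\mathcal M$ is invariant under $x\mapsto\pm x+n$ for $n\in\mathbb Z$. If $p/q\in\mathcal M$, then $q\mid p^2+1$.
- **(M2)** If $\nu$ has parents $\nu'<\nu''$, then $(\nu',\nu,\nu'')$ is a rational Markov triple, and $\nu$ has a larger denominator than its parents.
- **(M3)** The intervals $I_\mu$ cover $\mathbb Q$ and have disjoint interiors. Since there is a Markov fraction between any two others, the intervals are disjoint.
- **(M4)** For $\mu=p/q\in\mathcal M$, the map $T_\mu(z)=S_\mu(z-3)$ is given by a matrix in $SL_2(\mathbb Z)$ of trace $3q$. The right companions of $\mu$ are the numbers $T_\mu^k(\infty)$ with $k\ge2$, and the left companions are their mirror images in $\mu$. The denominator of $T_\mu^k(\infty)$ is $q(\Lambda^k-\Lambda^{-k})/(\Lambda-\Lambda^{-1})\asymp\Lambda^k$.

The definitions give
$$q(3-\delta)=\Lambda,\qquad\delta(3-\delta)=q^{-2},\qquad\delta=(3-\delta)\Lambda^{-2},$$
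as well as $\delta\le\phi^{-2}$ and $\Lambda^{-2}\le\phi^{-4}<\frac16$.

The next computation is of the kind used by Bowditch [1].

**Lemma 3.1 (Gaps).** *Let $\nu$ have parents $\nu',\nu''$, and let $G$ be the distance between $I_{\nu'}$ and $I_{\nu''}$. Then $G\le18\Lambda(\nu)^{-2}$. If the denominator of one parent tends to infinity, then $\Lambda(\nu)\sim\Lambda(\nu')\Lambda(\nu'')$. If both do, then $G\sim6\Lambda(\nu)^{-2}$.*

*Proof.* Let $a,b,c$ be the denominators of $\nu',\nu'',\nu$. Put $\delta'=\delta(\nu')$, $\delta''=\delta(\nu'')$, $\sigma=\delta'+\delta''$ and $D=|\nu''-\nu'|$. Then $\sigma<D\le1$. By (2), $3-D=c/(ab)$ and
$$D(3-D)=a^{-2}+b^{-2}=\sigma(3-\sigma)+2\delta'\delta''.$$
Hence
$$G=D-\sigma=\frac{2\delta'\delta''}{3-D-\sigma}\le2\delta'\delta''\le\frac2{a^2b^2(3-D)^2}=\frac2{c^2}\le18\Lambda(\nu)^{-2}.$$
If $b\to\infty$, then $D=\delta'+o(1)$. So $c\sim b\Lambda(\nu')$, which gives the second claim. If also $a\to\infty$, then $G\sim\frac23\delta'\delta''$, which gives the third. ∎

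### 3.2 Proof of Lemma 2.1 (Expansion)

By (M1),
$$S_\mu(z)=\frac{pz-(p^2+1)/q}{qz-p}$$
is an involution in $PSL_2(\mathbb Z)$. It maps $I_\mu\setminus\{\mu\}$ bijectively onto $\{y:|y-\mu|\ge3-\delta(\mu)\}$. This set is the union of the $I_\nu$ over all digits $\nu$ with $|\nu-\mu|\ge3$, and on it $0<S_\mu'\le\Lambda(\mu)^{-2}<\frac16$.

So every expansion is a word. A finite word is the expansion of exactly one number, namely $S_{\mu_1}\cdots S_{\mu_{N-1}}(\mu_N)$. An infinite word is the expansion of exactly one number as well, the common point of the nested compact intervals $S_{\mu_1}\cdots S_{\mu_{i-1}}(I_{\mu_i})$.

Write $q_i,\Lambda_i,\delta_i$ for the quantities attached to $\mu_i$. For rational $x$,
$$\operatorname{den}y_i=q_i\,|y_{i+1}-\mu_i|\operatorname{den}y_{i+1}\ge\Lambda_i\operatorname{den}y_{i+1}.\tag{3}$$
Thus the expansion terminates, and its last digit is rational. The converse is clear. ∎

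The maps $x\mapsto\pm x+n$ act on words digit by digit. Hence $\gamma_k^+(\mu)=T_\mu^k(\infty)$, and (M4) justifies the description of $\mathcal W$ in Section 2.1.

### 3.3 Good approximants

For each step $i$ of the word of $x$, put
$$w_i=[\mu_1,\dots,\mu_i],\qquad z_i=[\mu_i,\dots,\mu_1],\qquad h_i=|y_{i+1}-z_i|.$$
Parts (i) and (iii) of the following lemma are analogues of the classical results of Perron and Legendre.

**Lemma 3.2 (Good approximants).**

*(i) $(\operatorname{den}w_i)^2\,|x-w_i|=1/h_i$.*

*(ii) Let $\alpha\in\mathbb Q$ and $\beta\in\mathbb R$ satisfy $|\alpha-\beta|\ge3$, and let $U\in PSL_2(\mathbb Z)$ map $\alpha$ to $\infty$. Up to an integer translation, the word of $U(\beta)$ is the reversed word of $\alpha$ followed by the word of $\beta$. The joining step $i$ has $w_i=U(\infty)$ and $h_i=|\alpha-\beta|$.*

*(iii) Every fraction $a/b\ne x$ with $b^2|x-a/b|\le\frac13$ is one of the $w_i$. Consequently,*
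$$\varepsilon:=\max\{0,\ 1/C(x)-3\}=\max\{0,\ \sup\nolimits_i(h_i-3)\}.$$

*Proof.* If $V\in PSL_2(\mathbb Z)$ maps $a/b$ to $\infty$, then
$$|V(x)-V(\infty)|=\frac1{b^2|x-a/b|}.\tag{4}$$

(i) The map $S_{\mu_i}\cdots S_{\mu_1}$ sends $w_i,\infty,x$ to $\infty,z_i,y_{i+1}$. Apply (4).

(ii) The first digit is a nondecreasing function of the number, and it commutes with adding $3$. So the first digits of $\alpha=[\mu_i,\dots,\mu_1]$ and $\beta=[\mu_{i+1},\dots]$ differ by at least $3$. Therefore $(\mu_1,\mu_2,\dots)$ is a word. It represents $U_0(\beta)$, where $U_0=S_{\mu_1}\cdots S_{\mu_i}$. Since $U_0(\alpha)=\infty$, the map $UU_0^{-1}$ fixes $\infty$ and is an integer translation.

(iii) Take $V$ as in (4), and apply (ii) with $\alpha=V(\infty)$, $\beta=V(x)$ and $U=V^{-1}$. ∎

Reversing the word of a rational number preserves its denominator, its rank and $\varepsilon$.

### 3.4 Proof of Theorem 2.3 (Classification)

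**Local coordinates.** Let $s_i=\operatorname{sgn}t_i$, and put
$$a_i=\delta_i-s_i(z_i-\mu_i),\qquad b_i=\delta_{i+1}+s_i(y_{i+1}-\mu_{i+1}),\qquad G_i=|t_i|-3-\delta_i-\delta_{i+1}.$$
Thus $a_i\in[0,2\delta_i]$ and $b_i\in[0,2\delta_{i+1}]$ are the distances of $z_i$ and $y_{i+1}$ from the facing ends of their intervals. We have
$$h_i-3=a_i+G_i+b_i.\tag{5}$$
For a straight step, $G_i=-2\delta_i$. For a bend, $G_i>0$ is the length of the gap between $I_{\mu_i}$ and $I_{\mu_{i+1}-3s_i}$.

For a Markov fraction with parameters $\Lambda,\delta$, define the increasing function
$$F(g)=\frac{\delta g}{3-\delta+g}\qquad(g\ge0).$$
It satisfies $1/F(g)=\Lambda^2/g+1/\delta$. Therefore
$$F(g)<F(\infty)=\delta,\qquad F(g)\le\Lambda^{-2}g,\qquad F^k(\infty)=\frac{3-2\delta}{\Lambda^{2k}-1}>2\Lambda^{-2k}.\tag{6}$$

Put $f_i=a_{i-1}+G_{i-1}+2\delta_i$ and $g_i=b_i+G_i+2\delta_i$, so that
$$|z_{i-1}-\mu_i|=3-\delta_i+f_i,\qquad|y_{i+1}-\mu_i|=3-\delta_i+g_i.\tag{7}$$
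If step $i-1$ is straight, then $f_i=a_{i-1}\le2\delta_i$. If it is a bend, then $2\delta_i<f_i\le2\delta_i+\varepsilon$ by (5). The same holds for $g_i$, $b_i$ and step $i$.

Let $\mu_i$ be neither the first nor the last digit, and let $F$ belong to $\mu_i$. Applying $S_{\mu_i}$ to (7) gives
$$(a_i,\,b_{i-1})=\begin{cases}\big(F(f_i),\ F(g_i)\big)&\text{if }s_{i-1}=s_i,\\ \big(2\delta_i-F(f_i),\ 2\delta_i-F(g_i)\big)&\text{if }s_{i-1}\ne s_i.\end{cases}\tag{8}$$
Moreover $a_1=\delta_1$, and $b_{N-1}=\delta_N$ if there is a last digit $\mu_N$. We draw two conclusions.

**(A)** *A straight step with no adjacent step of opposite sign has $h_i\le3$.* Indeed, $a_i,b_i\le\delta_i$ by (8). With Lemma 3.2, this proves part (i) of the theorem.

**(B)** *If $s_{i-1}\ne s_i$, then $h_{i-1}-h_i$ has the sign of $f_i-g_i$, and*
$$\tfrac56\max(f_i,g_i)\le\max(h_{i-1},h_i)-3\le\max(f_i,g_i).$$
Indeed, (5) and (8) give $h_{i-1}-3=f_i-F(g_i)$ and $h_i-3=g_i-F(f_i)$. In particular, if exactly one of the two steps is a bend, then the bend has the larger $h$.

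Call two consecutive straight steps of opposite sign a *switch*. By (A) and (B), only bends and the steps of switches are needed to compute $\varepsilon$.

**Lemma 3.3 (Rows).** *Consider a row of length $\rho$ of some segment. If it ends with step $i$, and $\mu_i$ belongs to the segment, then*
$$2e^{-2\rho}\le a_i\le6e^{-2\rho}+\varepsilon/6.$$
*If it begins with step $j$, and $\mu_{j+1}$ belongs to the segment, then the same bounds hold for $b_j$.*

*Proof.* Let the row consist of the $k$ steps $j,\dots,i$, and let $\Lambda,\delta,F$ belong to the segment.

If $\mu_j$ lies in the segment, then $j=1$ or $s_{j-1}\ne s_j$. So $\delta\le a_j\le2\delta$ and $a_i=F^{k-1}(a_j)$.

Otherwise, step $j$ is the bend entering the segment. Then $k\ge2$ and $a_i=F^{k-1}(f_{j+1})$, where $2\delta<f_{j+1}\le2\delta+\varepsilon$.

In both cases the bounds follow from (6) and $2\delta<6\Lambda^{-2}$. The argument for $b_j$ is the mirror image, unless $\rho=\infty$. In that case either the segment is a digit from $\mathcal K$, or the row is infinite and $b_j\le2\delta\Lambda^{-2m}$ for all $m$. Either way $b_j=0$. ∎

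Now suppose the word is not a progression, and put $E=e^{-2\ell(x)}\le\phi^{-4}$.

**The lower bound.** If a bend $i$ skips $\nu$, then $\varepsilon\ge G_i\ge2\delta(\nu)>5\Lambda(\nu)^{-2}$.

If a row of length $\rho$ contains a bend, then $\varepsilon\ge2e^{-2\rho}$ by (5) and Lemma 3.3. If it contains no bend, then it is adjacent to a step of opposite sign, because the word is not a progression. Then (B) and Lemma 3.3 give $\varepsilon\ge\frac53e^{-2\rho}$. Altogether,
$$\varepsilon\ge\tfrac53E.\tag{9}$$
Hence $\frac13-C(x)=\frac13-\frac1{3+\varepsilon}\ge\frac{5E}{27+15E}\ge\frac E6$.

**The upper bound.** If $\ell(x)=\lambda(0)$, then $5E>\frac13$ and there is nothing to prove. Otherwise no integer is skipped. So $|t_i|\le4$ for all $i$, and $\varepsilon$ is finite.

For a bend $i$, let $\nu$ be a skipped fraction of least denominator. Its parents are not skipped, so $G_i\le18E$ by Lemma 3.1. By (5) and Lemma 3.3, $h_i-3\le30E+\varepsilon/3$. For the steps of a switch, (B) and Lemma 3.3 give the smaller bound $6E+\varepsilon/6$.

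Therefore $\varepsilon\le45E$, and $\frac13-C(x)\le\varepsilon/9\le5E$. ∎

### 3.5 Proof of Theorem 2.5 (i) and (ii)

**Part (i).** Let $x$ be a splice of $\alpha$ and $\beta$. By Lemma 3.2 (ii), its word consists of two progressions joined by a step $i$ with $h_i=|\alpha-\beta|>3$. So its rank is $2$.

By (A), another step can have $h>3$ only if it is adjacent to step $i$ and has the opposite sign. By symmetry, it suffices to consider step $i-1$. Then $f_i=F^{i-1}(\infty)\le\delta_i$, and $h_i>3$ means $g_i>F^i(\infty)$.

If step $i$ is a bend or is followed by a change of sign, then $g_i>\delta_i$. Otherwise $g_i=F^k(\infty)$ for some $k$, and necessarily $k\le i-1$. In each case $g_i\ge f_i$, so $h_i\ge h_{i-1}$ by (B). Hence $C(x)=1/h_i$.

Conversely, let $x$ have rank $2$. It suffices to cut its word into two progressions at a step with $h_i>3$, for then $x$ is a splice of $z_i$ and $y_{i+1}$. If the word has a bend, cut there. Otherwise it has either one change of sign, or two changes at the ends of a single step $i$. In the first case both steps of the switch are possible cuts, and one of them has $h>3$ by (B). In the second case $a_i,b_i>\delta_i$, so $h_i>3$. ∎

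**Pieces.** Let $x=[\mu_1,\dots,\mu_N]\notin\mathcal W$ be rational, and put $\operatorname{len}(x)=\sum\lambda(\mu_i)$. Cut the word at every bend and at the second step of every switch. The resulting subwords are progressions, which we call the *pieces* of $x$. Their number is at least the rank. A piece of $k$ digits has *size* $k\lambda$.

**Lemma 3.4 (Pieces).**

*(i) A piece of $k$ digits satisfies $\ell(x)\le(k+\chi-\chi')\lambda$. Here $\chi=1$ if a bend follows the piece, $\chi'=1$ if it is the first piece, and each is $0$ otherwise. In particular, the first and last pieces have size at least $\ell(x)$, and all pieces have size at least $\ell(x)/2$.*

*(ii) $\operatorname{len}(x)<\log(3\operatorname{den}x)$. If $\ell(x)>\lambda(0)$ and $x$ has $m$ pieces, then $\log\operatorname{den}x\le\operatorname{len}(x)+O(m)$.*

*Proof.* (i) Let the piece be $(\mu_a,\dots,\mu_b)$. In its segment, take the row that ends with step $b$ if that step is a bend. Otherwise take the row that ends with step $b-1$. It exists because steps $b-1,b$ form a switch or $b=N$.

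If $a>1$, then step $a-1$ is a bend or the second step of a switch. So the chosen row does not begin before step $\max(a-1,1)$, and it has at most $k+\chi-\chi'$ steps.

(ii) By (3) and (7),
$$\operatorname{den}x=q_N\prod_{i<N}\Lambda_i\Big(1+\frac{g_i}{3-\delta_i}\Big).\tag{10}$$
This gives the first claim, since $3q_N>\Lambda_N$. If $\ell(x)>\lambda(0)$, then all $g_i$ are bounded. For steps inside a piece, $g_i=b_i$, and consecutive such steps satisfy $b_{i-1}\le b_i/6$. Hence $\sum g_i=O(m)$. ∎

**Part (ii).** By Lemma 3.4, $\log(3q)>\operatorname{len}(x)\ge\frac{r+2}2\,\ell(x)$. Now use (9). ∎

## 4. The geometric picture

### 4.1 Lattice polygons

**Labels.** Let $\omega=e^{i\pi/3}$, and normalize determinants on the lattice $\mathbb Z+\omega\mathbb Z$ by $\det(1,\omega)=1$. As in [13, §§2.3, 5], label the Markov fractions by lattice vectors. Put $v(n)=\omega^n$ for integers $n$, and $v(\nu)=v(\nu')+v(\nu'')$ if $\nu$ has parents $\nu',\nu''$.

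This is the Stern–Brocot construction in each of six sectors. So $v$ is a bijection from $\mathcal M/6\mathbb Z$ onto the primitive vectors that preserves the cyclic order, and $v(\mu+3)=-v(\mu)$. Two lattice vectors label neighbors if and only if they form a basis and enclose an acute angle.

We need the following theorem of McShane and Rivin [11], applied to the modular torus. There the simple closed geodesic in the homology class $v(\mu)$ has length $2\lambda(\mu)$ [13, §§4.5, 5.3].

- **(M5)** There is a norm on the plane with $\|v(\mu)\|=\lambda(\mu)$ for all $\mu\in\mathcal M$.

**Polygons.** Let $x\notin\mathcal W$ be rational with $\ell(x)>\lambda(0)$, so that no integer is skipped. Associate with $x$ the lattice polygon with edge vectors $e_i=(-1)^{i-1}v(\mu_i)$.

At a straight step, $e_{i+1}=e_i$. At a bend, the polygon turns within one of the six sectors, counterclockwise if the bend is positive and clockwise if it is negative. The skipped fractions correspond to the primitive vectors strictly between $e_i$ and $e_{i+1}$.

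The *vector* of a piece is the sum of its edge vectors. Its norm is the size of the piece. The number $x$ is determined modulo $6$ by its piece vectors and by the signs of the steps inside and directly after each piece. There are at most four choices of these signs per piece.

**Cones.** Fix $\ell>\lambda(0)$, and call a primitive vector *short* if its norm is less than $\ell$. The short vectors divide the plane into $O(\ell^2)$ closed *cones*.

Parents of short vectors are short. So each cone is spanned by two neighbors $u,u'$, which form a basis and satisfy $\|u\|+\|u'\|\ge\|u+u'\|\ge\ell$. The angle of a cone is therefore $O(1/\ell)$. Since a norm is Lipschitz, it follows that
$$\|iu+ju'\|=(1+O(1/\ell))\,(i\|u\|+j\|u'\|)\qquad(i,j\ge0).\tag{11}$$
If $\ell(x)\ge\ell$, then no short vector is skipped. So *consecutive piece vectors of $x$ lie in a common cone.*

### 4.2 Proof of Theorem 2.5 (iii) (The optimal constants)

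**Rank $2$.** Write $\langle a/b,a'/b'\rangle=|ab'-a'b|$. This pairing is invariant under $PSL_2(\mathbb Z)$, and $\langle\infty,y\rangle=\operatorname{den}y$.

Let $\alpha<\beta$ belong to $\mathcal W$. By part (i), a splice of $\alpha$ and $\beta+3$ has
$$\varepsilon=\beta-\alpha,\qquad q=(3+\varepsilon)\operatorname{den}\alpha\operatorname{den}\beta,\qquad d=\langle\alpha,\beta\rangle.\tag{12}$$
By (M4), for all $j,k\ge1$,
$$\langle\gamma_k^+(\mu),\gamma_{k+j}^+(\mu)\rangle=\operatorname{den}\gamma_j^+(\mu).\tag{13}$$
So every denominator of an element of $\mathcal W$ is the defect of splices with arbitrarily large $q$. In particular this holds for $d=1$. Since $3q\varepsilon=9d/(1-d/q)$, the case $r=2$ follows.

**The shape of near-extremal polygons.** Fix $r\ge3$. Consider a sequence of fractions of rank $r$ with $q\to\infty$ and $(3q)^{4/(r+2)}\varepsilon$ bounded. Implied constants may depend on the sequence. By (9) and Lemma 3.4 (ii), $\ell=\ell(x)$ tends to infinity, and $\operatorname{len}(x)\le\frac{r+2}2\ell+O(1)$.

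By Lemma 3.4 (i), there are eventually exactly $r$ pieces. The two outer ones have size $\ell+O(1)$, and the inner ones have size $\ell/2+O(1)$. The same lemma shows that each inner piece is a single digit followed by a bend. Its two adjacent steps have the same sign, since otherwise that bend would form a row of length less than $\ell$.

The first piece is also followed by a bend. Otherwise it would have the same $\lambda$ as the second piece, and its size would be at least $\ell+\lambda\ge\frac32\ell$. So all cuts are bends, and they have one sign.

Let $A_1,\dots,A_r$ be the piece vectors, and put $V_i=A_i$ for $1<i<r$. These $V_i$ are short, so consecutive ones span a cone. The vector $A_1$ lies in a cone spanned by $V_2$ and some $u'$ with $\|u'\|\ge\ell/2-O(1)$. By (11), $A_1$ is $u'$, $u'+V_2$ or $2u'$.

We can therefore write $A_1=V_1+V_2$ or $A_1=2V_1$, where $\det(V_1,V_2)=\det(u',V_2)$. The first piece has $k=1$ or $k=2$ digits, respectively. Likewise $A_r=V_{r-1}+V_r$ or $A_r=2V_r$, and the last piece has $l=1$ or $l=2$ digits.

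The determinants $\det(V_i,V_{i+1})$ all equal $1$ or all equal $-1$. The estimates for sizes and angles give $V_{i+1}-V_i=O(1)$. So $V_{i-1}+V_{i+1}$ is an integer multiple of $V_i$, and this multiple is eventually $2V_i$. Thus $V_{i+1}-V_i=u$ does not depend on $i$.

The vector $u$ is bounded and forms a basis with each $V_i$. So one of $\pm u$ makes a small angle with all the $V_i$. After reversing the word if necessary, we may assume it is $u$.

**The lower bound.** Put $\Lambda=e^{\|V_2\|}$ and $\theta=e^{\|u\|}\ge\phi^2$. By Lemma 3.1,
$$e^{\|V_i\|}\sim\Lambda\theta^{i-2},\qquad e^{\|A_1\|}\sim\Lambda^2\theta^{-k},\qquad e^{\|A_r\|}\sim\Lambda^2\theta^{2(r-3)+l}.$$
All $\delta_i$ and $g_i$ tend to $0$, so (10) gives
$$3q\sim e^{\operatorname{len}(x)}\sim\Lambda^{r+2}\,\theta^{(r-3)(r+2)/2+l-k}.$$

We have $\varepsilon=O(\Lambda^{-4})$. So for the digit $\mu_i$ of an inner piece, $f_i\sim g_i\sim2\delta_i$, and (8) gives
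$$a_i\sim b_{i-1}\sim6\Lambda_i^{-4}.\tag{14}$$
At the first bend, which is step $k$, we get $a_k=F^k(\infty)\sim3\theta^{2k}\Lambda^{-4}$ and $b_k\sim6\Lambda^{-4}$. By (5),
$$(3q)^{4/(r+2)}\varepsilon\ge(3+o(1))\,(\theta^{2k}+2)\,\theta^{2(r-3)+4(l-k)/(r+2)}.$$
For $k=1$ this is at least $(3+o(1))(\phi^4+2)\phi^{4(r-3)}$. The same holds for $k=2$, because $(\theta^4+2)/\theta>\theta^2+2$.

**The extremal sequence.** Take $u=1$, $V_i=n+i+\omega$ and $k=l=1$, and let $n\to\infty$. Explicitly, let $\nu_1>\dots>\nu_r$ be the Markov fractions in $[0,1]$ with labels
$$V_1+V_2,\quad V_2,\ \dots,\ V_{r-1},\quad V_{r-1}+V_r,$$
and put $\mu_i=\nu_i-3(i-1)$. All steps are negative bends, so the rank is $r$.

Here $\theta=\phi^2$ and $\ell(x)=2\log\Lambda+O(1)$. Thus $\varepsilon=O(\Lambda^{-4})$ by Theorem 2.3, and the asymptotic formulas above apply. Consecutive $\nu_i$ are neighbors, so $G_i\sim6(\Lambda_i\Lambda_{i+1})^{-2}$ by Lemma 3.1. With (5), (14) and $b_{r-1}=\delta_r$, we obtain
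$$h_1-3\sim3(\phi^4+2)\Lambda^{-4},\qquad h_i-3\le(18+o(1))\Lambda^{-4}\quad(i>1).$$
Hence $\varepsilon=h_1-3$ eventually, and the lower bound is attained in the limit. ∎

### 4.3 Proof of Theorem 2.7 (Defects)

We first record how $T_\rho$ acts on labels. Suppose that Markov fractions $x_1<x_2<x_3<x_1+3$ satisfy
$$\det(v(x_1),v(x_3))=1,\qquad v(x_2)=v(x_1)+v(x_3).$$
Then they form a rational Markov triple. Indeed, both these conditions and (2) are invariant under the shift $(x_1,x_2,x_3)\mapsto(x_2,x_3,x_1+3)$. A suitable shift turns the triple into three consecutive integers or into a fraction between its parents.

By (2), $x_1+3-x_3=q_2/(q_1q_3)$, and so $T_{x_1}(x_3)=x_2$. This proves the following statement.

**(C)** *For $\rho\in\mathcal M$, the map $T_\rho$ permutes the Markov fractions $\nu\in(\rho,\rho+3)$ with $\det(v(\rho),v(\nu))=1$. It adds $v(\rho)$ to their labels, and $\langle\nu,T_\rho\nu\rangle=\operatorname{den}\rho$.*

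In view of (13), it remains to prove this: if $d\ge1$ and $q>Kd^7$ with $K$ large, then $d$ is the denominator of an element of $\mathcal W$.

Since $\varepsilon=3d/(q-d)$, Theorem 2.5 (ii) forces the rank to be $2$. After a reflection, we are in the situation of (12). Write $\alpha=\gamma_k^\pm(\mu)$ and $\beta=\gamma_l^\pm(\nu)$, with independent signs and $\mu\le\nu$. Put
$$v=v(\mu),\quad w=v(\nu),\quad A=kv,\quad B=lw,\quad\Sigma=\|A\|+\|B\|.$$
Then $q\asymp e^\Sigma$ and $\varepsilon\ll K^{-1/7}q^{-6/7}$. So for large $K$, every vector $X$ satisfies
$$\varepsilon\ge e^{-2\|X\|}\quad\Longrightarrow\quad\|X\|>\tfrac37\Sigma.\tag{15}$$

**The case $\mu=\nu$.** If $\alpha<\mu<\beta$, then $k,l\ge2$ and $\varepsilon\ge\gamma_2^+(\mu)-\mu\ge e^{-2\|v\|}$. This contradicts (15). So $\alpha$ and $\beta$ lie weakly on the same side of $\mu$, and the claim follows from (13) or its mirror image.

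**The case $\mu<\nu$.** The distance from $\alpha$ to the right end of $I_\mu$ is at least $F^k(\infty)\ge e^{-2\|A\|}$, and similarly for $\beta$. By (15), both $\|A\|$ and $\|B\|$ lie between $\frac37\Sigma$ and $\frac47\Sigma$.

If $\alpha<\mu$, then $k\ge2$ and $\varepsilon\ge\delta(\mu)\ge e^{-2\|v\|}$, contrary to (15). Hence $\alpha=\gamma_k^+(\mu)$, and likewise $\beta=\gamma_l^-(\nu)$.

Since $\varepsilon$ is small, no integer lies strictly between $\mu$ and $\nu$. Every lattice vector $X$ strictly between the directions $v$ and $w$ is a multiple of the label of a Markov fraction whose interval lies in $[\alpha,\beta]$. So it satisfies $\varepsilon\ge e^{-2\|X\|}$.

We claim that the triangle $0,A,B$ has no interior lattice point. The argument is a simple case of one from [8]. Suppose $X=sA+tB$ is an interior lattice point with $s+t$ minimal. If $s>\frac12$, then $2X-A$ contradicts minimality, and similarly if $t>\frac12$. If $s,t>\frac13$, then $3X-A-B$ does. Therefore
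$$\|X\|\le\tfrac13\Sigma+\tfrac16\cdot\tfrac47\Sigma=\tfrac37\Sigma,$$
contrary to (15). This proves the claim.

Put $D=\det(v,w)\ge1$. If $D=1$, then $\frac1k+\frac1l\ge1$, since $v+w$ is not an interior point. So there are three possibilities.

1. *$D=1$, and $l=1$ or $k=1$.* By symmetry assume $l=1$. Then $d=\langle T_\mu^k\infty,\nu\rangle=\operatorname{den}T_\mu^{-k}\nu$, and $T_\mu^{-k}\nu$ is a Markov fraction by (C).

2. *$D=1$ and $k=l=2$.* Complete $\mu,\nu$ to a rational Markov triple $(\mu,\nu,\rho)$ with denominators $a,b,c$. Then $\alpha=\mu+\frac1{3a^2}$ and $\beta=\nu-\frac1{3b^2}$. By (2),
$$d=9a^2b^2\Big(\frac c{ab}-\frac1{3a^2}-\frac1{3b^2}\Big)=3c^2=\operatorname{den}\gamma_2^+(\rho).$$

3. *$D\ge2$.* Since $v$ and $w$ are primitive, there is a lattice point $sv+w/D$ with $0<s<1$. It would be interior if $k\ge2$. So $k=1$, and likewise $l=1$. By Pick's formula, $v-w=Du$ for a lattice vector $u$, and $\det(u,w)=1$.

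   Let $\rho\in(\nu-3,\mu)$ be the Markov fraction with label $u$. By (C), $\mu=T_\rho^D\nu$. With $\Lambda=\Lambda(\rho)$, the Cayley–Hamilton theorem shows that the matrix $T_\rho^D$ differs from $\frac{\Lambda^D-\Lambda^{-D}}{\Lambda-\Lambda^{-1}}T_\rho$ by a scalar matrix. Hence, by (C) and (M4),
$$d=\frac{\Lambda^D-\Lambda^{-D}}{\Lambda-\Lambda^{-1}}\operatorname{den}\rho=\operatorname{den}\gamma_D^+(\rho).$$

This completes the proof. ∎

## 5. Coda: Counting polygons

Let $P(L,\ell)$ be the number of rationals $x\in[0,1)\setminus\mathcal W$ with $\operatorname{len}(x)\le L$ and $\ell(x)\ge\ell$. Each of them has at most $2L/\ell$ pieces.

Take $L=\log Q$ and $\ell=\frac12\log(1/\eta)$, with $\eta$ small. Theorem 2.3 and Lemma 3.4 give an absolute constant $K$ such that
$$P(L-KL/\ell,\ \ell+K)\ \le\ N(Q,\eta)-N(Q,0)\ \le\ P(L+K,\ \ell-K).\tag{16}$$

### 5.1 Proof of Theorem 2.8 (i) and (iv)

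**Part (i).** We have $\log\operatorname{den}\gamma_k^\pm(\mu)=k\lambda(\mu)+O(1)$. So (1) and dominated convergence give
$$N(Q,0)\sim2c_0L^2\Big(1+2\sum_{k\ge2}k^{-2}\Big)=2c_0\Big(\frac{\pi^2}3-1\Big)L^2.$$
For the remaining fractions it suffices to treat $\tau=1$. By Lemma 3.4, a number counted on the right of (16) has two pieces, both of size $L/2+O(1)$. There are $O(L)$ lattice vectors of such a norm. The two piece vectors share a cone, so they differ by $O(1)$. Hence there are only $O(L)$ such numbers. ∎

**Part (iv).** By (16) and part (i), it suffices to show that $\log P(L,\ell)\sim(L/\ell)\log\ell$ when $\ell\to\infty$ and $L/\ell\to\infty$.

For the lower bound, take words with first digit $0$, only straight steps, and
$$n=\Big\lfloor\frac{L-\lambda(0)}{\ell+\ell/\log\ell}\Big\rfloor$$
rows, each of length between $\ell$ and $\ell+\ell/\log\ell$. All of them are counted by $P(L,\ell)$, and there are $\asymp\ell/\log\ell$ choices for each row.

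For the upper bound, put $s=(\log\ell+K')/\ell$, where $K'$ is a large constant. By (11), a cone contains $O(j^2\ell)$ lattice vectors of norm at most $(j+1)\ell$, for $j\ge1$.

A piece vector of norm less than $\ell$ has the form $ku$, with $u$ short and $k\|u\|<\ell\le(k+1)\|u\|$. A cone contains at most two such vectors, and their norms are at least $\ell/2$. So the sum of $e^{-s\|A\|}$ over all possible piece vectors $A$ in one cone is at most
$$2e^{-s\ell/2}+\sum_{j\ge1}O(j^2\ell)\,e^{-sj\ell}=O(\ell^{-1/2}+e^{-K'}).$$
This is less than $\frac1{16}$ if $K'$ and $\ell$ are large.

Each piece vector lies in at most two cones, and each piece has at most four choices of signs. Summing a geometric series over the number of pieces gives $\sum_xe^{-s\operatorname{len}(x)}=O(\ell^2)$. Hence $P(L,\ell)=O(\ell^2e^{sL})$, as required. ∎

### 5.2 Proof of Theorem 2.8 (ii) and (iii)

**Lemma 5.1.** *Fix $n\ge2$ and $\tau\in[\frac2{n+1},\frac2n)$, and let $\ell=\tau L/2+O(1)$. Then, as $L\to\infty$,*
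$$P(L,\ell)=\sum_{\substack{\mu\in\mathcal M\cap[0,1)\\ \lambda(\mu)<\ell}}\left(\frac{2^{n+1}}{n!}\Big(\frac{L-n\ell}{\lambda(\mu)}\Big)^n+O\Big(\Big(\frac L{\lambda(\mu)}\Big)^{n-1}\Big)\right).$$

The lemma implies both parts, by (1) and (16). For $n=2$, the sum of $\lambda(\mu)^{-2}$ is asymptotic to $4c_0\log L$, and the errors add up to $O(L^2)$. For $n\ge3$, the sum of $\lambda(\mu)^{-n}$ tends to $Z(n)$, and the errors add up to $O(L^{n-1}\log L)$.

*Proof of Lemma 5.1.* We count modulo $6$, which multiplies both sides by $6$. The number of pieces is at most a constant $R$.

For each $x$, consider the spanning vectors of all cones that contain a piece vector. Choose a shortest one, and call it the *base* of $x$. Fix a short vector $u$, and put
$$M=L/\|u\|,\qquad J=\ell/\|u\|\asymp M.$$
We must show that the number of $x$ with base $u$ is
$$\frac{2^{n+1}}{n!}(M-nJ)^n+O(M^{n-1}).\tag{17}$$

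The piece vectors of such an $x$ lie in the first $R$ cones on either side of $u$. By the choice of the base and (11), each cone that is used contains $O(M^2)$ lattice vectors of norm at most $L$. So (17) holds when $M$ is bounded, and we may assume that $M$ exceeds a large constant.

**Reduction to $n$ pieces.** Choose a lattice vector $e$ with $\det(u,e)=1$ and $\|e\|\le\|u\|$. One can take a parent of $u$, or $\omega u$ if $u$ is a unit. Then
$$\|iu+je\|=(i+O(|j|))\,\|u\|\qquad(i\ge0).$$
The short vectors adjacent to $u$ are $i_\pm u\pm e$, where $i_\pm=J+O(1)$. Their ancestors $(i_\pm-1)u\pm e,\dots,(i_\pm-R)u\pm e$ are also short. So every piece vector $iu+je$ with $j\ne0$ has $i\ge|j|(J-O(1))$. If $j=0$, then $i\ge J-1$ by Lemma 3.4.

The piece vectors $i_mu+j_me$ therefore satisfy
$$j_m=O(1),\qquad i_m\ge\max(1,|j_m|)\,J-O(1),\qquad\sum i_m\le M+O(1).$$
Put $H=\sum\max(1,|j_m|)$. Since $M\le(n+1)J+O(1)$, we have $H\le n+1$.

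If $H=n+1$, then each $i_m$ has only $O(1)$ possible values. Words with fewer than $n$ pieces contribute $O(M^{n-1})$. So it remains to count words with exactly $n$ pieces and all $|j_m|\le1$.

Fix a large constant $K'$. Call $(i_1,\dots,i_n)$ *regular* if
$$i_m\ge J+K',\qquad i_m\ne i_{m+1},\qquad\sum i_m\le M-K'.$$
There are $(M-nJ)^n/n!+O(M^{n-1})$ regular tuples. The other possible tuples number $O(M^{n-1})$, and each belongs to $O(1)$ words. To prove (17), it therefore suffices to show that each regular tuple belongs to exactly $2^{n+1}$ words.

**The words of a regular tuple.** A piece has one of four types. Types $\uparrow$ and $\downarrow$ are single digits with $j_m=1$ and $j_m=-1$. Types $+$ and $-$ have $j_m=0$, and they are progressions of $i_m$ digits with steps of that sign. Three restrictions apply.

- The types $\uparrow$ and $\downarrow$ cannot be adjacent, because the bend between them would skip $u$.
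- A bend next to a piece of type $\pm$ has the sign of that piece. Otherwise it would form a row of length $\|u\|<\ell$.
- Adjacent pieces with $j_m=0$ meet in a switch, so they have opposite signs.

The possible transitions are therefore these:

| type | followed by |
|---|---|
| $\uparrow$ or $+$ | $\uparrow$ or $-$ |
| $\downarrow$ or $-$ | $\downarrow$ or $+$ |

There are $4\cdot2^{n-1}$ such sequences of types. Each determines exactly one word modulo $6$ with the prescribed pieces.

Each of these words is counted. Regularity gives $\operatorname{len}(x)\le L$. A row belonging to a piece of type $\uparrow$ or $\downarrow$ has length at least $\|i_mu\pm e\|\ge\ell$. Every other row contains the $i_m-1\ge J$ inner steps of a piece of type $\pm$, so it too has length at least $\ell$.

Every piece vector is a multiple of $u$ or lies in the interior of one of the two cones adjacent to $u$, and no bend passes over $u$. So no short vector is skipped, and $\ell(x)\ge\ell$. The other spanning vectors of these two cones have norm at least $\ell-\|u\|>\|u\|$, so the base is $u$. This proves (17). ∎
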